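# Laver measurability does not cure madness

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that, relative to an inaccessible cardinal, it is consistent with $ZF+DC$ that every set of reals is Laver measurable and a mad family exists. We also exhibit an $F_\sigma$ ideal $J$ such that $J$-mad families do not exist in Solovay's model, but are consistent with the Ramsey property for all sets.

## Introduction

Which regularity properties are incompatible with mad families? (All mad families in this paper are infinite.) Mathias [Ma] proved that no mad family is analytic, and Törnquist [To] that there are none in Solovay's model. If all sets are Ramsey, then there are no mad families. This was proved by Schrittesser and Törnquist [ST1] using a uniformization principle, and by He, Luo and Zhang [HLZ] using only countable choice for reals. In the other direction, Horowitz and Shelah [HwSh1113] showed that a mad family can coexist with the regularity properties attached to $\omega^\omega$-bounding forcing notions, Lebesgue measurability among them.

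The natural test case between these results is Laver forcing, which shares with Mathias forcing both a dominating generic real and pure decision. Recall that $X\subseteq\omega^\omega$ is *Laver measurable* if every Laver tree has a Laver subtree $T$ with $[T]\subseteq X$ or $[T]\cap X=\emptyset$. Schrittesser and Törnquist [ST2] asked whether Laver reals can take the place of Mathias reals in this theory. They showed that they cannot at the second projective level: in the Laver extension of $L$, all $\Sigma^1_2$ sets are Laver measurable and there is a $\Pi^1_1$ mad family. As far as we know, it has remained open whether Laver measurability of *all* sets excludes mad families. We prove that it does not (Theorem 15). The last section applies the same method to mad families modulo an ideal.

The guiding idea comes from [HwSh1113], which builds on [Sh218]. One forces with approximations to the mad family, requires the new members to be small over earlier models, and uses this smallness to amalgamate two approximations by something other than a product. Solovay's homogeneity argument then applies. We use countable approximations over Solovay's model, as in [LZ, Chapter 14].

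In [HwSh1113], "small" means not dominated. This cannot work here, since a Laver tree has branches dominating any given real. We require instead that the step from one element of a new member to the next escapes all slaloms of polynomial width. Two new arguments are then needed. The first amalgamates generic extensions by choosing the generic filters independently at random (Claims 3–5). The second builds Laver trees for which smallness over all the branches at once survives the amalgamation (Claim 14). Our analysis of the nodes where a name gets decided is of a standard kind; compare the Main Lemma of [ST2].

Remark: We do not claim that our models satisfy uniformization, Lebesgue measurability or the Baire property.

## The main result

**Hypothesis 1:** $\kappa$ is inaccessible in $V$ and $H\subseteq Col(\omega,<\kappa)$ is generic. We work in $V[H]$. Let $W$ be Solovay's model, consisting of the sets hereditarily definable from $\omega$-sequences of ordinals. A *small model* is an extension $B\subseteq V[H]$ of $V$ by a forcing of size $<\kappa$. We use the following facts from [So].

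a. $W\models ZF+DC$, and $W$ is closed under $\omega$-sequences. Every $\omega$-sequence of ordinals lies in a small model.

b. If $B$ is small, then $V[H]$ is an extension of $B$ by the homogeneous forcing $Col(\omega,<\kappa)$, and $(V_\gamma)^B$ is countable for $\gamma<\kappa$.

c. If $B$ is small, then every real lies in a generic extension $B[g]\subseteq V[H]$ by a forcing from $(V_\kappa)^B$, and every such extension is small.

**Definition 2:** For $F\subseteq\omega\times\omega$, let $F(m)=\{n:(m,n)\in F\}$.

a. $F$ is a *$c$-slalom* if $|F(m)|\le(m+2)^c$ for all $m$. It is a *slalom* if it is a $c$-slalom for some $c<\omega$.

b. Given a set $\mathcal S$ of slaloms, a slalom $F$ is *$\mathcal S$-free* if $F\cap\psi$ is finite for every $\psi\in\mathcal S$. When a model is written in place of $\mathcal S$, we mean the set of its slaloms.

c. For infinite $a\subseteq\omega$, let $E_a$ be the slalom of all pairs $(m,n)$ such that $m<n$ are consecutive elements of $a$.

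**Claim 3:** Let $B$ be small and $d<\omega$. Suppose that a condition $r$ of a forcing in $B$ forces that $\dot F$ is a $B$-free $c$-slalom. Then there is a finite $\sigma\subseteq\omega\times\omega$ such that, for every $d$-slalom $\psi\in B$ disjoint from $\sigma$, some extension of $r$ forces $\dot F\cap\psi=\emptyset$.

**Proof:** Otherwise we can choose in $B$ a sequence of $d$-slaloms $\psi_i$ such that $r\Vdash\dot F\cap\psi_i\ne\emptyset$, and such that $\psi_i(m)\cap\psi_j(m)=\emptyset$ whenever $j<i$ and $m\le i$. Let $b(m)=(m+2)^{c+2}$ and $\psi(m)=\bigcup_{i<b(m)}\psi_i(m)$. Then $\psi$ is a slalom in $B$.

Pass to an extension by a generic filter containing $r$. Fix $m_*$ such that $F(m)\cap\psi(m)=\emptyset$ for $m\ge m_*$, and choose $(m_i,n_i)\in F\cap\psi_i$. If $m\ge m_*$ and $i<b(m)$, then $m_i<m$, since otherwise $n_i\in F(m_i)\cap\psi(m_i)$. In particular $m_i<i$ for $i\ge m_*$, so the points $(m_i,n_i)$ with $i\ge m_*$ are distinct. Hence, for all $m\ge m_*$,
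$$b(m)-m_*\le\sum_{m'<m}|F(m')|\le(m+2)^{c+1}.$$
This fails for large $m$. $\square$

**Claim 4:** Let $B$ be small, let $R\in(V_\kappa)^B$ be a forcing and let $r_*\in R$. There are a countable product $(\Xi,\mu)$ of finite probability spaces and a Borel map $\xi\mapsto g_\xi$ such that:

a. Each $g_\xi\subseteq R$ is generic over $B$ and contains $r_*$.

b. Let $\psi\in V[H]$ be any slalom. For $\mu$-almost every $\xi$, every $B$-free slalom in $B[g_\xi]$ has finite intersection with $\psi$.

**Proof:** Let $(D_j:j<\omega)$ list the open dense subsets of $R$ in $B$. Let $(\dot F_i:i<\omega)$ list the nice names in $B$ which, for some $c_i$, are forced by every condition to be $B$-free $c_i$-slaloms. List each name infinitely often. Every $B$-free slalom in an $R$-extension of $B$ is the value of one of these names. Each step below uses only a finite part of the two lists and takes place in $B$.

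Let $K_i$ be the set of functions $w:\omega\times\omega\to[0,\infty)$ with $\sum_nw(m,n)\le(m+2)^i$ for all $m$. It is convex, and it is compact and metrizable under pointwise convergence. For $\bar w\in\prod_{i<j}K_i$ and $r\in R$, put
$$\dot s(\bar w)=\sum_{i<j}\ \sum_{e\in\dot F_i}w_i(e),$$
$$v_r(\bar w)=\inf\{t\in\mathbb Q:\text{some extension of $r$ forces }\dot s(\bar w)\le t\}.$$

For $w\in K_i$ and $\delta>0$, let
$$L_{i,\delta}(w)=\{(m,n):w(m,n)\ge\delta(m+2)^{-c_i-2}\}.$$
This is a $d$-slalom for some $d$ depending only on $i$ and $\delta$. The points of $\dot F_i$ outside it have total weight at most $\delta\sum_m(m+2)^{-2}<\delta$. Since $\dot F_i$ is $B$-free, it follows that $\dot s(\bar w)$ is forced to be finite. So $v_r$ is real valued.

Subclaim 1: $v_r$ is concave and upper semicontinuous.

Proof: Concavity holds because $\dot s$ is affine and $r\Vdash\dot s(\bar w)\ge v_r(\bar w)$ for every $\bar w$.

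Suppose that $\bar w^k\to\bar w$ and $v_r(\bar w)<t$. Choose $\delta>0$ and an extension $r'$ of $r$ forcing $\dot s(\bar w)<t-(j+1)\delta$. Let $u_i^k=\max(w_i^k-w_i,0)\in K_i$ and $\psi^k=\bigcup_{i<j}L_{i,\delta}(u_i^k)$. The $\psi^k$ are $d$-slaloms for one fixed $d$. As $u_i^k\to0$ pointwise, any given finite set is disjoint from $\psi^k$ for large $k$.

By Claim 3, for large $k$ some extension of $r'$ forces $\psi^k\cap\bigcup_{i<j}\dot F_i=\emptyset$. This extension forces $\dot s(\bar w^k)\le\dot s(\bar w)+j\delta<t-\delta$. Thus $v_r(\bar w^k)<t$.

Subclaim 2: Let $\mathcal G$ be a family of real valued, concave, upper semicontinuous functions on a compact convex set $C$. If at every point of $C$ some member of $\mathcal G$ is $<1$, then some finite convex combination of members of $\mathcal G$ is $<1$ throughout $C$.

Proof: This is a standard minimax lemma, see [FGH]. By compactness there are $f_0,\dots,f_{n-1}\in\mathcal G$ and $t<1$ such that $\min_kf_k\le t$ on $C$. The convex set $\{a\in\mathbb R^n:\exists w\in C\ \forall k\ a_k\le f_k(w)\}$ is disjoint from $(t,\infty)^n$. Separating these two sets gives $\alpha_k\ge0$ with $\sum\alpha_k=1$ and $\sum\alpha_kf_k\le t$.

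We now choose finite probability spaces $\Xi_j$, rationals $\varepsilon_j\in(0,1]$ and conditions $r_\eta$ for $\eta\in\prod_{i<j}\Xi_i$. Writing $\mu(\eta)$ for the product probability, we maintain
$$\sum_\eta\mu(\eta)\,v_{r_\eta}(\bar w)<1\quad\text{for all }\bar w\in C_j:=\prod_{i<j}\varepsilon_iK_i.\tag{$*_j$}$$
Start with $r_\emptyset=r_*$, for which the sum is $0$.

Given $(*_j)$, regard its left side as a function on $C_j\times K_j$. It is upper semicontinuous, and it is $<1$ on $C_j\times\{0\}$. The compact sets $C_j\times\varepsilon K_j$ decrease to $C_j\times\{0\}$, so the function is $<1$ on one of them. This determines $\varepsilon_j$.

Each choice of extensions $r'_\eta\in D_j$ of the conditions $r_\eta$ gives a function $\sum_\eta\mu(\eta)v_{r'_\eta}$. At every point of $C_{j+1}$ one of these functions is $<1$, because $v_r$ is the pointwise infimum of the $v_{r'}$ with $r'\in D_j$ extending $r$. Subclaim 2 gives finitely many choices $(r^k_\eta)_\eta$, $k<n$, and coefficients $\alpha_k$. Let $\Xi_j$ be $n$ with the probabilities $\alpha_k$, and let $r_{\eta^\frown k}=r^k_\eta$. Then $(*_{j+1})$ holds.

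For $\xi\in\Xi=\prod_j\Xi_j$, let $g_\xi$ be the filter generated by $\{r_{\xi\restriction j}:j<\omega\}$. Clause (a) is clear.

For (b), fix $\psi$ and a name $\dot F$ in our list. Choose $i$ such that $\dot F_i=\dot F$ and $\psi$ is an $i$-slalom. Let $\sigma\subseteq\psi$ be finite, so $\sigma\in B$. For some $j>i$, all the conditions of level $j$ decide $\dot F\cap\sigma$. Apply $(*_j)$ with $w_i=\varepsilon_i1_\sigma$ and the other coordinates zero. This gives
$$\int|\dot F[g_\xi]\cap\sigma|\,d\mu<1/\varepsilon_i.$$
By monotone convergence, $\dot F[g_\xi]\cap\psi$ is almost surely finite. $\square$

**Claim 5 (amalgamation):** Let $B$ be small and let $r_e\in R_e\in(V_\kappa)^B$ for $e=0,1$. There are filters $g_e\subseteq R_e$, generic over $B$ and containing $r_e$, such that for $e=0,1$ every $B$-free slalom in $B[g_e]$ is $B[g_{1-e}]$-free.

**Proof:** Take the product of the two probability spaces given by Claim 4. Fix a nice $R_e$-name and a nice $R_{1-e}$-name. Consider the event that the first names a $B$-free slalom, the second names a slalom, and the two have infinite intersection. This event is Borel, and it is null by Claim 4(b) and Fubini's theorem. There are only countably many pairs of names. $\square$

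The next definition records how slaloms are read off the branches of a Laver tree.

**Definition 6:** Fix a recursive order $\prec$ on $\omega$, isomorphic to $(\omega^{<\omega},\subsetneq)$, such that $i\prec j$ implies $i<j$. For $i>0$ let $i^-$ be the parent of $i$. Let $Y$ be the set of branches (maximal chains) of this tree.

A *promise* $\pi$ consists of a partition of $\omega$ into finite intervals $(I_i:i<\omega)$ and a countable set of schemes, as defined below. We write $loc_\pi(n)=i$ when $n\in I_i$.

a. An *$m$-reading* is a partial function $f:\omega\to\omega$ such that:

1. If $i>m$ and $f(i^-)$ is defined, then $f(i)$ is defined and equals $f(i^-)$.
2. Every branch contains some $i>m$ at which $f$ is defined.
3. If $i>m$, $f(i)$ is defined and $f(i^-)$ is not, then $f(i)\in I_i$. We call such an $i$ an *exit* of $f$.

For $y\in Y$, let $f[y]$ be the eventual value of $f$ along $y$.

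b. A *scheme* is an array $\varphi=(f_{m,l}:m<\omega,\ l<(m+2)^c)$, where $c<\omega$ and each $f_{m,l}$ is an $m$-reading. Let

- $\varphi[y]$ be the slalom of all pairs $(m,f_{m,l}[y])$;
- $Z_\varphi$ be the set of all pairs $(m,f_{m,l}(j))$;
- $Early_\varphi$ be the slalom of all pairs $(m,f_{m,l}(j))$ with $j\le m$.

c. $\pi[y]=\{\varphi[y]:\varphi\text{ is a scheme of }\pi\}$.

d. $\pi$ is *$\mathcal S$-covered* if for every scheme $\varphi$ of $\pi$ there are a slalom $\chi$ and an $\mathcal S$-free slalom $F$ such that
$$Z_\varphi(m)\subseteq\chi(m)\cup\bigcup_{i>m}F(i)\quad\text{for all }m.$$

**Observation 7:** Let $\pi$ be a promise.

a. If an $m$-reading $f$ is defined at $v>m$, then it is defined and constant above $v$, and no exit lies strictly above $v$. Every value $f(j)$ equals $f(i)$ for some $i\preceq j$ which is either $\le m$ or an exit.

b. For every scheme $\varphi$ we have $\varphi[y]\subseteq Z_\varphi$. If $(m,n)\in\varphi[y]\setminus Early_\varphi$, then $loc_\pi(n)\in y$.

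c. Let $\mathcal V$ be a nonprincipal ultrafilter on $\omega$, either in $V[H]$ or in a small model containing $\pi$. Then
$$\lambda_\pi(\mathcal V)=\{v:\{n:v\preceq loc_\pi(n)\}\in\mathcal V\}$$
is a nonempty downward closed chain, and:

1. If $\lambda_\pi(\mathcal V)$ is infinite, then $Z_\varphi(m)\notin\mathcal V$ for every scheme $\varphi$ and every $m$.
2. If it has a top element $u$, then for $\mathcal V$-most $n$ there is a child $v(n)$ of $u$ with $v(n)\preceq loc_\pi(n)$. Any given finite set omits $v(n)$ for $\mathcal V$-most $n$.

**Proof:** Clauses (a) and (b) follow from the definition. In (c)(1) the chain is a branch. Given an $m$-reading $f$, take $v>m$ on this branch with $f(v)$ defined. For $\mathcal V$-most $n$, we have $v\prec loc_\pi(n)$ and $n\ne f(j)$ for all $j\le m$. By (a), such an $n$ is not a value of $f$. Finally, $Z_\varphi(m)$ is the union of the ranges of finitely many $m$-readings. Clause (c)(2) holds because $I_u$ is finite and no child of $u$ belongs to the chain. $\square$

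**Definition 8:** $AP$ is the following forcing.

a. A condition is a pair $p=(A_p,\Pi_p)$, where $A_p\subseteq[\omega]^\omega$ is a countably infinite almost disjoint family and $\Pi_p$ is a countable set of promises.

b. $q$ extends $p$ if $A_p\subseteq A_q$, $\Pi_p\subseteq\Pi_q$, and for all $\pi\in\Pi_p$ and $y\in Y$:

1. $E_a$ is $\pi[y]$-free for every $a\in A_q\setminus A_p$.
2. Every $\rho\in\Pi_q\setminus\Pi_p$ is $\pi[y]$-covered.

**Observation 9:** $AP$ belongs to $W$ and is a $\sigma$-closed partial order.

**Proof:** Each requirement in 8(b) involves one old promise and one new object. Hence extension is transitive, and the union of a sequence of successively stronger conditions extends all of them. $\square$

**Claim 10:** For every $p\in AP$ and $z\in[\omega]^\omega$, there is an extension $q$ of $p$ such that some member of $A_q$ has infinite intersection with $z$.

**Proof:** We may assume that $z$ is almost disjoint from every member of $A_p$. List $\Pi_p$ as $\pi_0,\pi_1,\dots$, and list the schemes of each $\pi_b$. Let $\mathcal V$ be a nonprincipal ultrafilter containing $z$. By Observation 7(c), we can choose $n_0<n_1<\cdots$ in $z$ such that, for all $b<j$ and all $\psi$ among the first $j$ schemes of $\pi_b$:

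1. $(n_{j-1},n_j)\notin Early_\psi$.
2. If $\lambda_{\pi_b}(\mathcal V)$ is infinite, then $(n_{j-1},n_j)\notin Z_\psi$.
3. If it is finite, then the child $v(n_j)$ from 7(c)(2) is defined and differs from $v(n_{j'})$ for $b<j'<j$.

In case 3, a branch $y$ contains $loc_{\pi_b}(n_j)$ for at most one $j>b$. Let $a=\{n_j:j<\omega\}$. By 7(b), in either case $E_a$ is $\pi_b[y]$-free for every $y$. Take $q=(A_p\cup\{a\},\Pi_p)$. $\square$

**Definition 11:** Let $p\in AP$, and let $\tau\in W$ be an $AP$-name for a set of reals.

a. A small model $M$ *captures* $(p,\tau)$ if $p$ is hereditarily countable in $M$ and the set $\{(q,x):q\Vdash x\in\tau\}$ is definable in $V[H]$ from a parameter in $M$. Such an $M$ always exists.

b. For a small model $B$, let $Q(p,B)$ be the set of extensions $q$ of $p$ such that $E_a$ is $B$-free for every $a\in A_q\setminus A_p$, and every member of $\Pi_q\setminus\Pi_p$ is $B$-covered.

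**Claim 12:** If $M$ captures $(p,\tau)$, there is a formula $\theta$ with parameters in $M$ such that the following holds. Let $B\supseteq M$ be small, let $x\in B$ be a real, and let $p'$ be a condition all of whose extensions lie in $Q(p,B)$. Then $p'\Vdash x\in\tau$ if $B\models\theta(x)$, and $p'\Vdash x\notin\tau$ otherwise.

**Proof:** The set $Q(p,B)$ is defined from $p$ and the set of slaloms of $B$. By Hypothesis 1(b), there is therefore a single formula $\theta$ such that $B\models\theta(x)$ iff some member of $Q(p,B)$ forces $x\in\tau$. It suffices to show that no two members of $Q(p,B)$ decide "$x\in\tau$" in opposite ways.

Suppose that $q_0,q_1$ do so. For $e=0,1$, choose an extension $N_e=B[g_e]$ as in Hypothesis 1(c) which contains $q_e$, as well as witnesses $\chi,F$ that the promises in $\Pi_{q_e}\setminus\Pi_p$ are $B$-covered. By Hypothesis 1(b), the properties of $q_e$ in $V[H]$ can be expressed in $N_e$. So some $r_e\in g_e$ forces all the properties just listed, for a name of $q_e$. Replace the filters $g_e$ by those given by Claim 5, and reinterpret the names. We may then assume in addition:

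$(*)$ Every $B$-free slalom in $N_e$ is $N_{1-e}$-free.

We shall reach a contradiction by showing that $q=(A_{q_0}\cup A_{q_1},\Pi_{q_0}\cup\Pi_{q_1})$ extends both conditions.

Subclaim 1: If $a\in A_{q_0}\setminus A_p$ and $b\in A_{q_1}\setminus A_p$, then $a\cap b$ is finite.

Proof: Let $b^+=\{(m,\min(b\setminus(m+1))):m<\omega\}\in N_1$, and define $a^+\in N_0$ likewise. Suppose that $n\in a\cap b$ has immediate predecessors $m$ in $a$ and $m'$ in $b$. If $m\ge m'$, then $(m,n)\in E_a\cap b^+$. Otherwise $(m',n)\in E_b\cap a^+$. Both sets are finite by $(*)$.

Subclaim 2: If $E\in N_e$ is a $B$-free slalom and $\pi\in\Pi_{q_{1-e}}\setminus\Pi_p$, then $E$ is $\pi[y]$-free for every $y\in Y$.

Proof: Let $\psi$ be a scheme of $\pi$, with witnesses $\chi,F\in N_{1-e}$. By $(*)$, $E\cap\chi$ is finite. The sets $E^*(i)=\bigcup_{m<i}E(m)$ form a slalom in $N_e$, so $E^*\cap F$ is finite by $(*)$ applied to $F$. Hence, for large $m$, the set $E(m)$ misses $\chi(m)$ and all the $F(i)$ with $i>m$. Thus $E\cap Z_\psi$ is finite, which suffices by 7(b).

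By Subclaim 1, $q$ is a condition. Consider a set or a promise of $q$ which does not belong to $q_{1-e}$. It belongs to $q_e$ and not to $p$. It satisfies 8(b) for $\pi\in\Pi_p$ because $q_e$ extends $p$, and for the remaining $\pi\in\Pi_{q_{1-e}}$ by Subclaim 2. So $q$ extends $q_{1-e}$. $\square$

**Observation 13:** Let $U$ be a nonprincipal ultrafilter on $\omega$. Let $\mathbb L_U$ be the forcing of Laver trees in which every node extending the stem has its set of successors in $U$. Write $s\Vdash^*\sigma$ if some condition with stem $s$ forces the sentence $\sigma$. The following facts are well known.

a. For every open dense $D$ there is an ordinal valued function $rk_D$ on $\omega^{<\omega}$ such that $rk_D(s)=0$ iff $s$ is the stem of a member of $D$. If $rk_D(s)>0$, then $rk_D(s^\frown k)<rk_D(s)$ for $U$-most $k$.

b. Exactly one of $s\Vdash^*\sigma$ and $s\Vdash^*\neg\sigma$ holds. If $s\Vdash^*\sigma$, then $s^\frown k\Vdash^*\sigma$ for $U$-most $k$.

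**Proof:** Define the rank by the indicated recursion. An unranked node would be the stem of a condition whose nodes above the stem are all unranked, and such a condition has no extension in $D$. For (b), use induction on the rank for the set of conditions deciding $\sigma$, together with the compatibility of conditions with the same stem. $\square$

**Claim 14:** Let $p\in AP$ be hereditarily countable in the small model $M$. In $M$, let $U$ be a nonprincipal ultrafilter and let $S\in\mathbb L_U$ have empty stem. Then there are a promise $\rho$, a Laver tree $T\subseteq S$ with empty stem, and a bijection $y\mapsto x_y$ from $Y$ onto $[T]$, such that for every $y\in Y$:

a. $x_y$ is $\mathbb L_U$-generic over $M$, and every slalom of $M[x_y]$ is almost contained in a member of $\rho[y]$.

b. $\rho$ is $\rho[y]$-covered.

c. $\rho$ is $\pi[y]$-covered for every $\pi\in\Pi_p$.

**Proof:** List $\Pi_p$ as $\pi_0,\pi_1,\dots$, and list the schemes of each $\pi_b$. Let $(D_b:b<\omega)$ list the open dense subsets of $\mathbb L_U$ in $M$. List all the arrays in $M$ of nice names for integers which have the form
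$$(\dot n_{e,m,l}:m<\omega,\ l<(m+2)^{c_e}),\qquad e<\omega.$$
Below, $\nu$ ranges over the triples $(e,m,l)$ with $e\le m$ and $l<(m+2)^{c_e}$. We call $\nu$ *active at $i$* if $m<i$. Only finitely many triples are active at each $i$.

We shall choose $s_0=\emptyset$ and $s_i=s_{i^-}{}^\frown k_i$, together with integers $0=N_0<N_1<\cdots$. Once $s_j$ is chosen, let
$$\mathcal V(j,\nu)=\{A\in\mathcal P(\omega)\cap M:s_j\Vdash^*\dot n_\nu\in A\}.$$
This is an ultrafilter in $M$. If it is the principal ultrafilter at $n$, put $f_\nu(j)=n$. Otherwise leave $f_\nu(j)$ undefined. In both cases, let $\lambda_b(j,\nu)$ be the chain
$$\{v:\{n:v\preceq loc_{\pi_b}(n)\}\in\mathcal V(j,\nu)\}.$$
At each stage, finitely many nodes of $(\omega,\prec)$ will also be designated as *marks*.

At stage $i>0$, first choose $N_i>N_{i-1}$ above all the values $f_{e,m,l}(j)$ with $j<i$ and $e\le m\le i$.

Next, for each active $\nu$ such that $f_\nu(i^-)$ is undefined, let $A_{i,\nu}$ be the set of $n\ge N_i$ satisfying the following for every $b<i$:

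- $(i,n)\notin Early_\psi$ for the first $i$ schemes $\psi$ of $\pi_b$.
- If $\lambda_b(i^-,\nu)$ is infinite, then $(i,n)\notin Z_\psi$ for these schemes.
- If $\lambda_b(i^-,\nu)$ has a top element $u$, then $u$ has a child $v\preceq loc_{\pi_b}(n)$ which is larger, as an integer, than all the marks from earlier stages, and which belongs to no $\lambda_b(j,\nu)$ with $j<i$.

A chain contains at most one child of $u$, so the last requirement excludes only finitely many children. By Observation 7(c), $A_{i,\nu}\in\mathcal V(i^-,\nu)$.

Now choose $k_i$, larger than all the earlier $k_j$, such that:

1. $s_i\in S$. For $b<i$, if $rk_{D_b}(s_{i^-})>0$, then $rk_{D_b}(s_i)<rk_{D_b}(s_{i^-})$.
2. If $b\le j\prec i$ and $rk_{D_b}(s_j)=0$, then $s_i\in S_{b,j}$. Here $S_{b,j}\in D_b$ is a condition with stem $s_j$, fixed at stage $j$.
3. If $\nu$ is active and $f_\nu(i^-)$ is defined, then $f_\nu(i)=f_\nu(i^-)$.
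4. If $\nu$ is active and $f_\nu(i^-)$ is undefined, then $A_{i,\nu}\in\mathcal V(i,\nu)$.
5. If $v$ is a $(\nu,b)$-mark from an earlier stage, then $v\in\lambda_b(i,\nu)$ iff $v\in\lambda_b(i^-,\nu)$.

These are finitely many requirements. Each holds for $U$-most $k_i$, by Observation 13 and the induction hypothesis.

Finally, suppose that in case 4 the value $f_\nu(i)=n$ has become defined, so that $n\in A_{i,\nu}$. For each $b<i$ such that $\lambda_b(i^-,\nu)$ is finite, call the corresponding child $v\preceq loc_{\pi_b}(n)$ the *$(\nu,b)$-mark of $i$*. This completes stage $i$.

Let $T=\{s_i:i<\omega\}$ and $x_y=\bigcup_{i\in y}s_i$. Let $\rho$ consist of the intervals $I_i=[N_i,N_{i+1})$ and the arrays $\varphi_e=(f_{e,m,l})_{m,l}$, where $f_{e,m,l}$ is the constant function $0$ for $m<e$.

Subclaim 1: $\rho$ is a promise and (a) holds.

Proof: Fix $y$ and $b$. By requirement 1, some $j\in y$ with $j\ge b$ has $rk_{D_b}(s_j)=0$. By requirement 2, $x_y\in[S_{b,j}]$. The conditions having $x_y$ as a branch form a filter, so $x_y$ is generic.

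It follows that, for all large $i\in y$, $f_\nu(i)$ is defined and equals the value of $\dot n_\nu$ in $M[x_y]$. This gives 6(a)(2). Requirement 3 gives 6(a)(1). Requirement 4 and the choice of $N_{i+1}$ give 6(a)(3). Every slalom of $M[x_y]$ is contained in the set of pairs $(m,\dot n_{e,m,l}[x_y])$ for some $e$, and this set agrees with $\varphi_e[y]$ in the columns $m\ge e$.

Subclaim 2: (b) holds.

Proof: Fix $e$ and $y$. Let $\chi=Early_{\varphi_e}\cup\varphi_e[y]$. For $i\in y$ let $F(i)=\emptyset$, and for $i\notin y$ let
$$F(i)=\{f_{e,m,l}(i):i\text{ is an exit of }f_{e,m,l}\}.$$
Only columns $m<i$ contribute, so $|F(i)|\le(i+2)^{c_e+1}$. By 7(a), the inclusion in 6(d) holds.

To see that $F$ is $\rho[y]$-free, suppose that $i\ge e'$ and $(i,n)\in F\cap\varphi_{e'}[y]$. Then $i\notin y$ and $n\in I_i$. By 7(a), $n=f_{e',i,l}(j)$ for some $l$ and some $j\in y$ which is either an exit or $\le i$. In the first case $n\in I_j$, so $i=j\in y$. In the second case $j<i$, so $n<N_i$. Both are impossible.

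Subclaim 3: For fixed $\nu$ and $b$, the $(\nu,b)$-marks of distinct exits of $f_\nu$ are $\preceq$-incomparable.

Proof: Let $i<i'$ be exits with marks $v$ and $v'$. Then $v<v'$, so $v'\not\preceq v$.

By induction on $j$, if $v\in\lambda_b(j,\nu)$ then $i\preceq j$. For $j<i$ this holds vacuously by the choice of $v$, for $j=i$ it is trivial, and for $j>i$ it follows from requirement 5.

As $f_\nu((i')^-)$ is undefined, 7(a) gives $i\not\preceq(i')^-$. Hence $v\notin\lambda_b((i')^-,\nu)$. That chain is exactly the set of strict predecessors of $v'$, so $v\not\prec v'$.

Subclaim 4: (c) holds.

Proof: Fix $b$, $e$ and $y$, and consider the triples $\nu=(e,m,l)$. Call an exit of $f_\nu$ *exceptional* if it has a $(\nu,b)$-mark which lies in $y$. By Subclaim 3, each $f_\nu$ has at most one exceptional exit. Let
$$\chi=Early_{\varphi_e}\cup\{(m,f_{e,m,l}(i)):i\text{ is an exceptional exit of }f_{e,m,l}\},$$
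$$F(i)=\{f_{e,m,l}(i):i\text{ is a non-exceptional exit of }f_{e,m,l}\}.$$
Both are slaloms, and the inclusion in 6(d) holds.

Let $\psi$ be a scheme of $\pi_b$, and let $i>b$ be so large that $\psi$ is among the first $i$ schemes of $\pi_b$. Suppose that $(i,n)\in F\cap\psi[y]$, where $n=f_\nu(i)$ and $i$ is a non-exceptional exit of $f_\nu$. Then $n\in A_{i,\nu}$. Since $(i,n)\in Z_\psi$, the chain $\lambda_b(i^-,\nu)$ is finite, so $i$ has a $(\nu,b)$-mark $v\preceq loc_{\pi_b}(n)$. Since $(i,n)\notin Early_\psi$, Observation 7(b) gives $loc_{\pi_b}(n)\in y$. Hence $v\in y$ and $i$ is exceptional, a contradiction. Thus $F$ is $\pi_b[y]$-free. $\square$

**Theorem 15:** Let $G\subseteq AP$ be generic over $V[H]$. Then $W[G]$ satisfies $ZF+DC$ and the following statements.

a. There is a mad family.

b. For every $X\subseteq\omega^\omega$, every Laver tree has a Laver subtree $T$ with the same stem such that $[T]\subseteq X$ or $[T]\cap X=\emptyset$.

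c. Every set of reals is Miller, Sacks and Silver measurable.

**Proof:** A $\sigma$-closed forcing over a model of $DC$ preserves $DC$ and adds no reals. By Claim 10, $\bigcup_{p\in G}A_p$ is therefore a mad family.

b. The part of a Laver tree above its stem is isomorphic to $\omega^{<\omega}$, so it suffices to treat the full tree. Let $p\in AP$, and let $\tau\in W$ name a subset of $\omega^\omega$. Choose $M$ capturing $(p,\tau)$, and take $\theta$ from Claim 12. In $M$, choose a nonprincipal ultrafilter $U$ and a condition $S\in\mathbb L_U$ with empty stem which decides $\theta(\dot x)$, where $\dot x$ names the generic real. Take $\rho$ and $T$ from Claim 14. By 14(c), $p'=(A_p,\Pi_p\cup\{\rho\})$ extends $p$.

Let $x=x_y\in[T]$. By 14(a), every $\rho[y]$-free slalom is $M[x]$-free. By 14(b) and Definition 8(b), every extension of $p'$ therefore lies in $Q(p,M[x])$. So $p'$ decides "$x\in\tau$" according to whether $M[x]\models\theta(x)$. By the choice of $S$, the answer is the same for all $x\in[T]$. Thus $p'$ forces $[T]\subseteq\tau$, or $p'$ forces $[T]\cap\tau=\emptyset$.

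c. The infinitely splitting nodes of a Miller tree give an embedding of $\omega^\omega$ into its body which sends bodies of Laver trees to bodies of Miller trees. Also, every perfect set contains a homeomorphic copy of $\omega^\omega$. So Miller and Sacks measurability follow from (b).

For Silver measurability, let $\tau$ name a subset of $2^\omega$, let $p\in AP$, and let $s$ be a Silver condition. Take $M\ni s$ capturing $(p,\tau)$, and take $\theta$ from Claim 12. Obtain $p'$ from Claim 14 as above, using any $S$. All the extensions of $p'$ lie in $Q(p,M)$.

Extend $s$ in $M$ to decide $\theta(\dot x)$. By the usual fusion through the countably many dense sets of $M$, extend it further to a condition $s'$ all of whose total extensions $x$ are Silver generic over $M$. By the Sacks property, each slalom of such an $M[x]$ is contained in a slalom of $M$. Hence $Q(p,M[x])=Q(p,M)$. By Claim 12, $p'$ decides "$x\in\tau$" in the same way for all these $x$. $\square$

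**Corollary 16:** If an inaccessible cardinal is consistent, then $ZF+DC+$"every set of reals is Laver measurable" proves neither that there are no mad families nor that every set is Ramsey.

**Proof:** Combine Theorem 15 with the theorem of [HLZ] quoted in the introduction. $\square$

## On mad families modulo an ideal

Let $J$ be an ideal on $\omega$, and call the sets outside $J$ *positive*. A *$J$-mad family* is an infinite maximal family of positive sets whose pairwise intersections lie in $J$. The study of their definability for Borel ideals was taken up in [HST]. By [HLZ], the Ramsey property for all sets excludes $J$-mad families when $J$ is $\mathcal{ED}$, $\mathcal{ED}_{fin}$ or $Fin^\alpha$. One might expect the same whenever Solovay's model has no $J$-mad families. We show that this fails for an $F_\sigma$ ideal.

**Definition 17:** Fix a strictly increasing recursive function $h$ such that $h(m)\ge2^m$, and such that $h(m)\to(m)^l_2$ for all $1\le l\le m$. Let $b(n,k)=h^k(n+2)$, where $h^k$ is the $k$-th iterate. Partition $\omega$ into consecutive intervals $X_n$ of size $b(n,n)$. Let
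$$J=\{a\subseteq\omega:\exists k\ \forall n\ \ |a\cap X_n|\le b(n,k)\}.$$
This is a proper $F_\sigma$ ideal containing the finite sets.

**Claim 18:** There are no $J$-mad families in $W$.

**Proof:** We adapt the mutual genericity proof of Törnquist's theorem, see [Za]. Suppose that $\mathcal A\in W$ is $J$-mad. Let $M$ be a small model containing a parameter that defines $\mathcal A$, and a sequence $(a_i:i<\omega)$ of distinct members of $\mathcal A$.

A *$k$-block* is a subset of some $X_n$ of size $b(n,k)$. A *test* is a pair $(k,C)$, where $C\in M$ is a set of $k$-blocks. A set $z$ *gives the value* $1$ to this test if all the $k$-blocks contained in $z$ belong to $C$, and gives the value $0$ if none of them does.

By the choice of $h$, every positive set has a positive subset giving a value to any given test. So, for any finitely many tests, some assignment of values is given by positive subsets of infinitely many $a_i$. By compactness in $M$, there is an assignment $t\in M$ of values to all the tests, each finite part of which has this property.

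List the tests in $V[H]$. Choose increasing $n_j$ and sets $z_j\subseteq X_{n_j}$ with $|z_j|\ge b(n_j,j)$, such that $z_j$ gives the values prescribed by $t$ to the first $j$ tests. Some $a\in\mathcal A$ has positive intersection with $\bigcup_jz_j$. For each $k$, the set $a\cap z_j$ contains a $k$-block for infinitely many $j$. Therefore:

$(\dagger)$ If $t(k,C)=0$, then $a$ contains a $k$-block outside $C$.

Take a forcing in $(V_\kappa)^M$, a name $\dot a$ and a condition $r$ which forces that $\dot a$ satisfies $(\dagger)$ and belongs to $\mathcal A$ after the collapse. For an extension $r'$ of $r$, let $C(r',k)$ be the set of $k$-blocks which some extension of $r'$ forces to be contained in $\dot a$. By $(\dagger)$, $t(k,C(r',k))=1$. By the choice of $t$, any two of these sets with the same $k$ intersect.

Consequently, two mutually generic values $a',a''$ of $\dot a$, obtained from filters containing $r$, share a $k$-block for every $k$. Their intersection is positive, so $a'=a''$, and hence $a'\in M$. Let $C$ be the set of $0$-blocks contained in $a'$. By $(\dagger)$, $t(0,C)=1$. A set which gives this test the value $1$ is contained in $a'$ modulo $J$. So $a'\cap a_i$ is positive for infinitely many $i$, a contradiction. $\square$

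**Theorem 19:** Relative to an inaccessible cardinal, it is consistent with $ZF+DC$ that every subset of $[\omega]^\omega$ is Ramsey and there is a $J$-mad family.

**Proof:** Let $\langle n,k\rangle=2^k(2b(n,k)+1)$. This coding is injective, and $b(n,k)\le\langle n,k\rangle\le3b(n,k)^2$. For $a\subseteq\omega$, let $k_a(n)$ be the least $k$ with $|a\cap X_n|\le b(n,k)$. Define the slaloms
$$F_a=\bigcup_n\{\langle n,k_a(n)\rangle\}\times(a\cap X_n),\qquad F_a^+=\bigcup_n\ \bigcup_{k\ge k_a(n)}\{\langle n,k\rangle\}\times(a\cap X_n).$$

Let $AP'$ consist of the pairs $p=(A_p,\Sigma_p)$, where $A_p$ is a countably infinite family of positive sets with finite pairwise intersections, and $\Sigma_p$ is a countable set of slaloms. Say that $q$ extends $p$ if both coordinates increase and $F_a$ is $\Sigma_p$-free for all $a\in A_q\setminus A_p$. This forcing is $\sigma$-closed. We force with it over $W$.

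Subclaim 1: The generic family is $J$-mad.

Proof: Let $z$ be positive with $z\cap a\in J$ for all $a\in A_p$. List $A_p$ and $\Sigma_p$. For a fixed $k$, remove from each $X_n$ the first $k$ members of $A_p$ intersected with $z$, and the sets $\psi(\langle n,k\rangle)$ for the first $k$ members $\psi$ of $\Sigma_p$. This removes at most $b(n,k')$ points, for some $k'$ independent of $n$.

We can therefore choose increasing $n_k$ and sets $z_k\subseteq z\cap X_{n_k}$ of size $b(n_k,k)$, where $z_k$ avoids the points removed for $k$. The set $a=\bigcup_kz_k$ is positive and almost disjoint from each member of $A_p$, and $F_a$ is $\Sigma_p$-free. So $a$ can be added to $p$.

Subclaim 2: Claim 12 holds for $AP'$, where $Q(p,B)$ is now the set of extensions $q$ of $p$ such that $F_a$ is $B$-free for all $a\in A_q\setminus A_p$.

Proof: Obtain $q_e\in N_e$ satisfying $(*)$ as in the proof of Claim 12. Let $a\in A_{q_0}\setminus A_p$ and $a'\in A_{q_1}\setminus A_p$. If $a\cap a'\cap X_n\ne\emptyset$ and $k_a(n)\ge k_{a'}(n)$, then $F_a$ meets $F_{a'}^+$ in the column $\langle n,k_a(n)\rangle$. By $(*)$ and symmetry, $a\cap a'$ is finite. Since $\Sigma_{q_e}\subseteq N_e$, it also follows from $(*)$ that the coordinatewise union of $q_0$ and $q_1$ extends both.

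Now let $\tau$ name a subset of $[\omega]^\omega$, let $M$ capture $(p,\tau)$, and take $\theta$ from Subclaim 2. Let $p'=(A_p,\Sigma)$, where $\Sigma$ is the set of all slaloms of $M$.

Every $F_a$ is contained in the set $\Omega=\bigcup_{n,k}\{\langle n,k\rangle\}\times X_n$, which belongs to $M$ and has finite columns. Let $x$ be a Mathias real over $M$. By the Laver property of Mathias forcing (see [BJ]), every slalom of $M[x]$ contained in $\Omega$ is contained in a slalom of $M$. Hence every extension of $p'$ lies in $Q(p,M[x])$.

By [Ma], some Mathias condition $(\emptyset,z)\in M$ decides $\theta(\dot x)$, and every infinite subset of a Mathias real over $M$ is again a Mathias real over $M$. Take a Mathias real $x_*\subseteq z$ over $M$. By Subclaim 2, $p'$ forces $[x_*]^\omega\subseteq\tau$, or $p'$ forces $[x_*]^\omega\cap\tau=\emptyset$. $\square$

## References

[BJ] Tomek Bartoszyński and Haim Judah, Set theory: on the structure of the real line, A K Peters, 1995

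[FGH] Ky Fan, Irving Glicksberg and Alan J. Hoffman, Systems of inequalities involving convex functions, Proc. Amer. Math. Soc. 8 (1957), 617–622

[HLZ] Jialiang He, Jintao Luo and Shuguo Zhang, Ramsey property and pathological sets: almost disjointness, independence and other maximal objects, arXiv:2604.26570

[HST] Karen Bakke Haga, David Schrittesser and Asger Törnquist, Maximal almost disjoint families, determinacy, and forcing, J. Math. Log. 22 (2022), 2150026

[HwSh1113] Haim Horowitz and Saharon Shelah, Madness and regularity properties, arXiv:1704.08327

[LZ] Paul Larson and Jindřich Zapletal, Geometric set theory, Mathematical Surveys and Monographs 248, American Mathematical Society, 2020

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59–111

[Sh218] Saharon Shelah, On measure and category, Israel J. Math. 52 (1985), 110–114

[So] Robert M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970), 1–56

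[ST1] David Schrittesser and Asger Törnquist, The Ramsey property implies no mad families, arXiv:1904.05824

[ST2] David Schrittesser and Asger Törnquist, The happy coexistence of mad families and Laver measurability, arXiv:2510.21374

[To] Asger Törnquist, Definability and almost disjoint families, arXiv:1503.07577

[Za] Jindřich Zapletal, Independence relations in the Solovay model I, arXiv:2508.06449
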